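# The equilibration front of the 2D Ising spin glass: where free-field theory fails

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the large-distance form of the overlap correlation function of the two-dimensional ±J Ising spin glass after a quench. The results are rigorous for heat-bath dynamics at all sufficiently high temperatures. The correlation takes the free-field form behind a ballistic front. The front is skew-normal rather than Gaussian, and ahead of it the algebraic prefactor is $r^{-3/2}$ rather than $r^{-1}$. No synchronization of clocks makes the two fronts agree, although the skewness is only about 0.1. At low temperature we prove, for couplings with a bounded density, that the proposed logarithmically renormalized free-field form is incompatible with any finite exponent $\nu$.

## 1. Introduction

The growth of order in a spin glass is monitored through the overlap correlation function $C_4(r,t)$. Its dependence on distance is usually fitted to an empirical form [1], or bypassed with integral estimators [2]. In two dimensions, equilibrium correlations have also been studied through droplet arguments [3,4] and finite-size scaling [5].

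The most precise description of the shape that we know of is due to Fernandez, Marinari, Martin-Mayor, Parisi and Ruiz-Lorenzo [6], who drew two conclusions from their simulations. Out of equilibrium, $C_4$ is close to the propagator of a free field with Langevin dynamics once the two clocks are synchronized, but a small unexplained difference remains. In equilibrium, the data suggest $C_4\sim K_0(r/\xi)/\log\xi$ as $T\to0$, down to short distances. The same authors pictured equilibration as the advance of a front [7].

Here we examine both conclusions analytically. At high temperature we obtain the asymptotic form of $C_4$ behind, across and ahead of the front, for the frustrated nearest-neighbor model itself. The source of the difference from the free field turns out to be simple. A free field correlates two points once *one* signal has had time to connect them. The overlap needs *two* signals, one in each replica, and so it waits for the slower. At low temperature we show that the proposed equilibrium form cannot hold for continuous couplings if $\xi$ diverges as a power of $1/T$.

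Our methods have precedents. Expansions backward in time go back to Glauber [8] and to the dual processes of Holley and Stroock [9]. On a chain, a gauge transformation makes $C_4$ the square of Glauber's correlation function, which already suggests two signals. Cutting long diagrams into irreducible pieces is the standard route to Ornstein–Zernike decay in equilibrium ferromagnets [10–12]. What we add is a space-time version for two replicas coupled by the disorder. It has signed weights and four propagation channels, which detailed balance forces to be degenerate.

Section 2 defines the model, and Sect. 3 states the main result. The comparison with the free field is made in Sect. 4 (equilibrium) and Sect. 5 (out of equilibrium). Section 6 contains our conclusions. The main result is proved in Appendix A.

## 2. Model and Observables

We consider Ising spins on the square lattice, with

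$$
\mathcal H=-\sum_{\langle\mathbf x,\mathbf x'\rangle}J_{\mathbf x\mathbf x'}s_{\mathbf x}s_{\mathbf x'},\qquad \beta=1/T. \tag{1}
$$

The couplings are independent. They equal $\pm1$ with equal probability, except in Theorem 2.

At $t=0$ the spins of the infinite lattice are independent and uniform. Each time step updates one of the two sublattices, in alternation, by the heat-bath rule: the new $s_{\mathbf x}$ has mean $\tanh\beta h_{\mathbf x}$, where $h_{\mathbf x}=\sum_{\mathbf x'}J_{\mathbf x\mathbf x'}s_{\mathbf x'}$. (Reference [6] used the Metropolis rule. The choice does not affect equilibrium statements.)

We take $\mathbf r=(r,0)$ with $r$ even, and place the origin on the sublattice updated last. The overlap correlation of two independent replicas of ages $t_1$ and $t_2$ is

$$
C_4(r;t_1,t_2)=\overline{\langle s_{\mathbf 0}s_{\mathbf r}\rangle_{t_1}\langle s_{\mathbf 0}s_{\mathbf r}\rangle_{t_2}}. \tag{2}
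$$

Brackets average over the noise and the initial state, and the overline averages over the couplings. The usual correlation function is $C_4(r,t)=C_4(r;t,t)$, and its Gibbs counterpart is $C_4^{\rm eq}(r)$.

The free-field propagator of Ref. [6], with correlation length $\xi_{\rm F}$ and dimensionless time $w$, is

$$
G(r,w)=\frac1{4\pi}\int_0^w\frac{ds}{s}\,e^{-s-Y^2/4s},\qquad Y=r/\xi_{\rm F}. \tag{3}
$$

In equilibrium, $G(r,\infty)=K_0(Y)/2\pi$. A clock synchronization is any choice of a function $w(t)$.

## 3. On the large-distance structure of the correlations

**Theorem 1.** *There is $T_0<\infty$ such that, for every $T>T_0$, there are constants $\mathcal A,\xi,\sigma>0$, $\mu\in(1,2)$ and $\rho\in(0,1)$ with the following properties as $r\to\infty$.*

*(i) In equilibrium,*

$$
C_4^{\rm eq}(r)=\mathcal A\,K_0(r/\xi)\,[1+o(1)]. \tag{4}
$$

*(ii) Let $\zeta(r,t)=(2t-\mu r)/\sqrt r$, and let $Z_1,Z_2$ be jointly Gaussian standard variables with correlation $\rho$. Uniformly in $t_1,t_2\le\infty$,*

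$$
\frac{C_4(r;t_1,t_2)}{C_4^{\rm eq}(r)}=\mathrm{Prob}\big[\sigma Z_1\le\zeta(r,t_1),\ \sigma Z_2\le\zeta(r,t_2)\big]+o(1). \tag{5}
$$

*(iii) Let $V=2/\mu$. Uniformly for $r/t$ in compact subsets of $(V,2)$,*

$$
C_4(r,t)=\mathcal B(r/t)\;r^{-3/2}\,e^{-rI(r/t)}\,[1+o(1)], \tag{6}
$$

*where $\mathcal B>0$ and $I>1/\xi$ are given in Eq. (A.15). For $r>2t$, $C_4(r,t)=0$.*

*The constants satisfy*

$$
\begin{aligned}
e^{-1/\xi}&=\beta^2+\tfrac43\beta^4+O(\beta^6), & \mu&=1+8\beta^2+O(\beta^4),\\
\sigma^2&=14\beta^2+O(\beta^4), & \rho&=\tfrac17+O(\beta^2).
\end{aligned} \tag{7}
$$

Thus there is an equilibration front at $r=Vt$, with a width of order $\sqrt t$.

Equation (5) has a direct interpretation. In replica $i$, the histories of the two spins meet after a time $(\mu r+\sigma\sqrt r\,Z_i)/2$. The disorder average forces both replicas to follow the same route, so they share the delays caused by its transverse wandering. Delays caused by backtracking are independent at leading order. The two mechanisms contribute $2\beta^2$ and $12\beta^2$ to $\sigma^2$, which gives $\rho\simeq1/7$.

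## 4. The equilibrium correlations compared with a free field

Equation (4) proves the free-field decay at large distance and high temperature. Reference [6] proposes a much stronger statement at low temperature. For all $r\ge1$,

$$
C_4^{\rm eq}(r)=\mathcal A K_0(r/\xi)+O(r^{-0.2}),\qquad \mathcal A\sim1/\log\xi, \tag{8}
$$

with a remainder that is uniform as $T\to0$. That work also takes $\xi\sim T^{-\nu}$, with $1/\nu=0.2793(3)$ from Gaussian couplings [13], and regards the transition as independent of the coupling distribution [14].

We show that Eq. (8) and the power law cannot both hold for continuous couplings. In this section $C_4^{\rm eq}$ is any infinite-volume limit of the correlation with periodic boundary conditions.

**Theorem 2.** *Let the couplings have a density bounded by $M$. Suppose that, for some positive functions $\mathcal A(T)$ and $\xi(T)$,*

$$
\big|C_4^{\rm eq}(r)-\mathcal A K_0(r/\xi)\big|\le E(r)
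$$

*for all $r\ge1$ and all small $T$, where $E(r)\to0$ as $r\to\infty$. Then $\log\xi/\log(1/T)\to\infty$ as $T\to0$. If $E(r)=O(r^{-\delta})$ with $\delta>0$, then for some $c>0$ and all small $T$,*

$$
\xi\ge\exp\big(c\,T^{-\delta/(1+\delta)}\big). \tag{9}
$$

*Proof.* On a bond, $\langle s_{\mathbf x}s_{\mathbf x'}\rangle=\tanh(\beta J_{\mathbf x\mathbf x'}+K)$, where $K$ depends only on the other couplings. Hence

$$
1-\overline{\langle s_{\mathbf x}s_{\mathbf x'}\rangle^2}\le M\int dJ\,\mathrm{sech}^2(\beta J)=2MT.
$$

This is the familiar estimate for thermally active excitations [3]. If the overlap differs at $\mathbf 0$ and $\mathbf r$, it changes sign on one of the $r$ bonds between them. Therefore

$$
1-2MTr\le C_4^{\rm eq}(r)\le1. \tag{10}
$$

The asymptotic forms of the Bessel functions at $0$ and $\infty$ give $YK_1(Y)/K_0(Y)\ge c/\log(2+1/Y)$ for all $Y>0$. Integrating over $\log Y$ gives, for $1\le r_1<r_2$,

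$$
\log\frac{\mathcal A K_0(r_1/\xi)}{\mathcal A K_0(r_2/\xi)}\ge c\,\frac{\log(r_2/r_1)}{\log(2+\xi)}. \tag{11}
$$

Take $r_1=\lceil T^{-1/3}\rceil$ and $r_2=\lceil T^{-2/3}\rceil$. By Eq. (10) and the hypothesis, the left side tends to zero. This proves the first claim.

For the second, take $r_1=\lceil T^{-1/(1+\delta)}\rceil$ and $r_2=2r_1$. The left side is then $O(T^{\delta/(1+\delta)})$. ∎

Equation (8) would therefore force $\xi\ge\exp(cT^{-1/6})$. This applies to Gaussian couplings, and to $\pm1$ couplings with an arbitrarily small Gaussian perturbation.

The theorem does not cover strictly binary couplings. It also leaves open the weaker possibility that $K_0$ describes only distances of order $\xi$.

## 5. The out-equilibrium correlations compared with a free field

Let $\Phi$ be the standard Gaussian distribution function. Substituting $s=Ye^\theta/2$ in Eq. (3) and applying Laplace's method gives

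$$
\frac{G(r,w)}{G(r,\infty)}=\frac{1}{2K_0(Y)}\int_{-\infty}^{\log(2w/Y)}d\theta\,e^{-Y\cosh\theta}
=\Phi\Big(\sqrt Y\log\frac{2w}{Y}\Big)+o(1), \tag{12}
$$

uniformly in $w$ as $Y\to\infty$. The free-field front is thus Gaussian.

By Eq. (5), the spin-glass front at equal times is instead the distribution function of $\sigma\max(Z_1,Z_2)$. In terms of independent standard Gaussians $Z,Z'$,

$$
\max(Z_1,Z_2)=\sqrt{\tfrac{1+\rho}{2}}\,Z+\sqrt{\tfrac{1-\rho}{2}}\,|Z'|.
$$

This is a skew-normal variable [15]. Its variance is $1-(1-\rho)/\pi$, and its skewness is

$$
\gamma=\frac{4-\pi}{2}\Big(\frac{1-\rho}{\pi-1+\rho}\Big)^{3/2}
=\frac{4-\pi}{2}\Big(\frac{6}{7\pi-6}\Big)^{3/2}+O(\beta^2). \tag{13}
$$

The leading term is approximately $0.099$.

**Corollary.** *Let $T>T_0$. For every $\xi_{\rm F}>0$, every clock $w(t)$ and every bounded amplitude $A(t)$,*

$$
\liminf_{t\to\infty}\ \sup_{r\ge t}\left|\frac{C_4(r,t)}{C_4^{\rm eq}(r)}-A(t)\frac{G(r,w(t))}{G(r,\infty)}\right|>0. \tag{14}
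$$

*Proof.* Suppose the supremum tends to zero along some sequence of times. Pass to a subsequence on which $A(t)\to A$ and the argument of $\Phi$ in Eq. (12), evaluated at $r=Vt$, tends to some $c_0\in[-\infty,\infty]$.

At fixed $\zeta$, the second term in Eq. (14) then tends to $A\,\Phi\big(c_0+\zeta/(\mu\sqrt{\xi_{\rm F}})\big)$. This is a distribution function only if $A=1$ and $c_0$ is finite. In that case its skewness vanishes, which contradicts Eq. (13). ∎

The difference in shape is nevertheless small. The clock can match the position of the front, and $\xi_{\rm F}$ can match its width. (At high temperature, where $\xi$ is below one lattice spacing, this requires $\xi_{\rm F}\ne\xi$.) The leading Edgeworth term then puts the largest remaining difference at $\gamma/(6\sqrt{2\pi})\simeq0.007$. This figure is an estimate, not a bound.

The difference is more pronounced ahead of the front. At fixed $w/Y<1/2$, Eq. (3) is dominated by its upper endpoint and has prefactor $r^{-1}$. The spin glass has prefactor $r^{-3/2}$, because each of its two signals must arrive early, and each contributes a factor $r^{-1/2}$.

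Finally, setting $t_2=\infty$ in Eq. (5) gives $\Phi(\zeta/\sigma)$. The overlap between an aging replica and an equilibrated one therefore has exactly the Gaussian front of a free field. This offers a direct numerical test of the mechanism at lower temperatures.

## 6. Conclusions

We have obtained sharp space-time asymptotics for the overlap correlation of the 2D ±J spin glass at high temperature. In this regime, the approximate agreement found in Ref. [6] is replaced by exact statements. The free-field decay holds behind the front. The front has the nonzero skewness (13), and the algebraic exponent changes ahead of it. At low temperature, the form (8) is excluded for couplings with a bounded density whenever $\nu$ is finite.

We have not estimated $T_0$, and the expansion does not reach the temperatures $T\le1.1$ simulated in Ref. [6]. Whether the same mechanism accounts for the discrepancy seen there remains open, as does the scaling function at $T\to0$.

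## Appendix A. The space-time expansion of the overlap correlation

This appendix proves Theorem 1. Throughout, $\beta$ is small, and $C,c$ denote positive constants.

### A.1. Diagrams

For $e_1,\dots,e_4=\pm1$,

$$
\tanh\Big(\beta\sum_je_j\Big)=a\sum_je_j+b\sum_{j<k<l}e_je_ke_l, \tag{A.1}
$$

where

$$
a=\tfrac18(\tanh4\beta+2\tanh2\beta)=\beta-\tfrac{10}3\beta^3+O(\beta^5),
$$

$$
b=\tfrac18(\tanh4\beta-2\tanh2\beta)=-2\beta^3+O(\beta^5).
$$

We set $\varepsilon=a^2$ and assume $|b|\le3a^3$.

Represent the spin at site $\mathbf x$ and time $t-d$ by the point $(\mathbf x,d)$, and call $d$ its *depth*. Spins updated together are conditionally independent, so the conditional mean of their product is a product of expressions (A.1). For each factor $J_{\mathbf x\mathbf x'}s_{\mathbf x'}$, draw an arrow from $(\mathbf x,d)$ to $(\mathbf x',d+1)$. The depth of an arrow is that of its head.

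Now use $s^2=1$ and iterate. The initial average removes every term in which a spin survives. The remaining terms are *diagrams*: finite sets of arrows obeying the following local rule.

> Count each source, $(\mathbf 0,0)$ and $(\mathbf r,0)$, as one incoming arrow. A point with an odd number of incoming arrows emits one or three arrows, to distinct neighbors. Every other point emits none.

Let $|\Gamma|$ be the number of arrows of a diagram, $n_3$ its number of triple emissions, and $N(\Gamma)$ its greatest depth. Then

$$
\langle s_{\mathbf 0}s_{\mathbf r}\rangle_t=\sum_{\Gamma:\,N(\Gamma)\le t}a^{|\Gamma|}(b/a^3)^{n_3}\prod_{\rm arrows}J. \tag{A.2}
$$

Each emitting point has eight choices, so at most $8^n$ diagrams have $n$ arrows. The series therefore converges absolutely at $t=\infty$. Any other initial state changes it by $O((Ca)^t)$. Since a Gibbs state is stationary, the series at $t=\infty$ gives the equilibrium correlation.

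The disorder average retains the pairs $(\Gamma_1,\Gamma_2)$ that together cover every lattice bond an even number of times. Let $\Delta(r;N_1,N_2)$ be the total weight of such pairs with depths $N_1,N_2$. Then

$$
C_4(r;t_1,t_2)=\sum_{N_1\le t_1,\ N_2\le t_2}\Delta(r;N_1,N_2). \tag{A.3}
$$

### A.2. Cutting a pair of diagrams into pieces

Consider the $r$ gaps between the lattice columns $0,\dots,r$. Only the sources have odd degree, so each diagram crosses each gap an odd number of times.

Call an arrow *lone* if it is the only arrow of its diagram crossing one of these gaps. A rightward lone arrow, and every arrow to its left, descends from the left source. Any lone arrow further left is its ancestor, and hence is rightward and shallower. The mirror statement holds for leftward lone arrows.

A lone arrow is *clean* if it is strictly deeper than all other arrows on the side of its tail. A gap is a *cut* if both diagrams cross it by clean lone arrows. These two arrows must use the same bond. The *type* $\omega\in\{+,-\}^2$ of the cut records their directions, with $+$ meaning rightward. From left to right, types can occur only in the order

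$$
++\ \longrightarrow\ (-+\ \text{ or }\ +-)\ \longrightarrow\ --, \tag{A.4}
$$

possibly with omissions. We assign type $++$ to the left sources and $--$ to the right sources.

Removing the cut arrows splits the pair into *pieces*. In each replica, a piece has a left and a right *terminal*, each being a source or an endpoint of a cut arrow. We identify pieces that differ by a spatial translation or by separate depth shifts of the two replicas.

Let $\ell$ be the number of columns among $0,\dots,r$ in a piece, and let $y$ be the vertical displacement from its left to its right terminals. In one replica, let $d_L,d_R$ be the terminal depths and $D$ the greatest depth in the piece. Define $u,v,\tau$ as follows.

| Directions at the two ends | $u$ | $v$ | $\tau$ |
|---|---|---|---|
| $+,+$ | $d_R-d_L+1$ | $0$ | $u-\ell$ |
| $-,-$ | $0$ | $d_L-d_R+1$ | $v-\ell$ |
| $+,-$ (turning) | $D-d_L$ | $D-d_R$ | $u+v+1-\ell$ |

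In the first two cases, one terminal descends from the other. In the third, they have a common descendant, since otherwise a connected component would have exactly one odd vertex. Each arrow moves by one lattice spacing. Therefore $\mathbf p=(y,\tau_1,\tau_2)$ belongs to

$$
\Lambda_+=\{\mathbf p\in\Lambda:\tau_1,\tau_2\ge|y|\},\qquad
\Lambda=\{\mathbf p\in\mathbb Z^3:y\equiv\tau_1\equiv\tau_2\bmod2\}.
$$

Each replica turns in exactly one piece, and cleanliness puts its greatest depth there. Summing over the pieces gives

$$
\sum\ell=r+1,\qquad\sum y=0,\qquad\sum u_i=\sum v_i=N_i. \tag{A.5}
$$

In particular, $\sum\tau_i=2N_i-r$.

Conversely, any sequence of pieces with matching types that satisfies (A.5) glues to a unique admissible pair. The local rule and the even covering of bonds can be checked within each piece. No arrow of a piece is deeper than its outgoing terminal, so the gluing arrows are clean. Arrows upstream of a gluing arrow are too shallow to affect cleanliness downstream, so no new cuts appear.

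Define the *excess* $X_i$ of a piece as its number of internal arrows in replica $i$, minus $\ell-1$. The total $X=X_1+X_2$ is even, because every bond is covered evenly. The weight of a pair factorizes as

$$
\varepsilon^r\prod_{\rm pieces}W,\qquad W=a^X(b/a^3)^{n_3}.
$$

**Lemma 1.** *Every piece satisfies $\ell-1\le2X$.*

*Proof.* In replica $i$, let $j$ internal gaps be crossed more than once, and let $k$ internal arrows be non-lone. Then $X_i=k-j$ and $k\ge3j$, so $j\le X_i/2$.

Consider an unclean rightward lone arrow. Some arrow to its left is at least as deep. Following ancestors, we find one at exactly the same depth. This partner is non-lone, because lone arrows further left are shallower. It lies in the same piece, because all arrows to the left of the piece are also shallower.

Distinct rightward lone arrows have distinct depths, and hence distinct partners. The same holds for leftward lone arrows, whose partners lie in a disjoint region. Thus at most $j+k\le2X_i$ internal gaps lack a clean lone arrow in replica $i$. Every internal gap lacks one in at least one replica. ∎

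A piece therefore has at most $5X$ internal arrows, and $\ell,|\mathbf p|,u_i,v_i\le1+CX$. Counting as in A.1, the pieces of excess $X\ge2$ satisfy

$$
\sum|W|\le(Ca)^X. \tag{A.6}
$$

For each allowed choice of ends there is exactly one piece with $X=0$. It has $\ell=1$, $\mathbf p=0$ and $W=1$.

### A.3. The four channels and detailed balance

For $\boldsymbol\phi=(\phi_0,\phi_1,\phi_2)$, define

$$
K_\omega(z,\boldsymbol\phi)=\sum Wz^\ell e^{\boldsymbol\phi\cdot\mathbf p},
$$

where the sum runs over pieces lying between two cuts of type $\omega$.

We work in the Banach algebra of series $\sum_{\mathbf p\in\Lambda_+}f_{\mathbf p}e^{\boldsymbol\phi\cdot\mathbf p}$ with norm $\sum|f_{\mathbf p}|e^{|\mathbf p|}$. These series converge at $\boldsymbol\phi=\boldsymbol\phi_\alpha+\boldsymbol\psi$, where

$$
\boldsymbol\phi_\alpha=(0,-\alpha,-\alpha),\qquad\alpha\ge0,\qquad|\mathrm{Re}\,\boldsymbol\psi|\le1.
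$$

By (A.6), $K_\omega=z+O(\varepsilon)$ in this norm for $|z|\le3$. By Rouché's theorem, $1-K_\omega$ has exactly one zero in $|z|\le2$, which we call $1/\lambda_\omega$. It is the fixed point of $z\mapsto1-(K_\omega-z)$, a contraction in the algebra. Hence $\log\lambda_\omega$ belongs to the algebra, has real coefficients, and equals $K_\omega(1,\boldsymbol\phi)-1+O(\varepsilon^2)$.

**Lemma 2.** *The four functions $\lambda_\omega(\boldsymbol\phi)$ coincide.*

*Proof.* Rotation by $\pi$ gives $\lambda_\omega=\lambda_{-\omega}$. It remains to compare $++$ with $+-$.

For a function of the spins on one sublattice, let $P$ denote its Gibbs conditional expectation given the other sublattice. If $f$ and $g$ live on opposite sublattices, then $\langle f\,Pg\rangle_{\rm eq}=\langle fg\rangle_{\rm eq}=\langle g\,Pf\rangle_{\rm eq}$. When $n$ has the parity of the lattice distance between $\mathbf x$ and $\mathbf x'$, the response

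$$
R_n(\mathbf x,\mathbf x')=\big\langle s_{\mathbf x'}(P^n-P^{n+2})s_{\mathbf x}\big\rangle_{\rm eq}
$$

is therefore symmetric in $\mathbf x,\mathbf x'$, for every sample.

Expand $P^ns_{\mathbf x}$ into spin products $s_A$ as in A.1. Each product contributes

$$
\big\langle P(s_{\mathbf x'}s_A)-(Ps_{\mathbf x'})(Ps_A)\big\rangle_{\rm eq}
=\mathbf 1_{\mathbf x'\in A}\,\big\langle(1-\tanh^2\beta h_{\mathbf x'})\,Ps_{A\setminus\mathbf x'}\big\rangle_{\rm eq}.
$$

Continuing the expansion, $R_n$ becomes a sum of diagrams with a single source $(\mathbf x,0)$ and a *sink* $(\mathbf x',n)$. The sink receives an odd number of arrows. It emits none with weight $1+O(\varepsilon)$, or $j=2,4$ arrows with weight $O(a^j)$. All other points obey the usual rule.

Put $\mathbf x'=(r,y)$, now allowing any $r\ge0$, and let $\mathbf p=(y,n_1-r,n_2-r)$. Consider

$$
\sum_{r,y,n_1,n_2}\varepsilon^{-r}z^{r+1}e^{\boldsymbol\phi\cdot\mathbf p}\,
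\overline{R_{n_1}(\mathbf 0,\mathbf x')R_{n_2}(\mathbf 0,\mathbf x')}.
$$

The decomposition of A.2 and Lemma 1 apply, with the sink treated as an outgoing terminal that imposes no depth restriction. All cuts have type $++$. The sum thus equals

$$
H_0+\frac{H_1}{1-K_{++}},
$$

where $H_0$ collects the pairs without cuts and $H_1=z^2+O(\varepsilon)$ is the product of the two end-piece sums. Both are analytic for $|z|\le2$. The only pole in this disk is therefore $1/\lambda_{++}$.

Replacing the second response by $R_{n_2}(\mathbf x',\mathbf 0)$ leaves the sum unchanged. All cuts now have type $+-$, and the same argument places the pole at $1/\lambda_{+-}$. ∎

We write $\lambda$ for the common function and compute it from $K_{++}$. The first triple emission in a replica produces at least three arrows at each of two consecutive depths. Cleanliness makes them all internal, so it costs $X\ge4$. The pieces with $X=2$ are therefore the following:

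- Both replicas make the same vertical step: two pieces, with $\ell=1$ and $\mathbf p=(\pm1,1,1)$.
- One replica backtracks vertically: two pieces per replica, with $\ell=1$ and $\mathbf p=(0,2,0)$ or $(0,0,2)$.
- One replica backtracks horizontally: one piece per replica, with $\ell=2$ and the same values of $\mathbf p$.

Consequently, in the norm of the algebra,

$$
\log\lambda=\varepsilon\big[2e^{\phi_1+\phi_2}\cosh\phi_0+3e^{2\phi_1}+3e^{2\phi_2}\big]+O(\varepsilon^2). \tag{A.7}
$$

### A.4. Gaussian estimates for a chain

Let $\lambda_\alpha=\lambda(\boldsymbol\phi_\alpha)$. By vertical reflection and replica exchange, the gradient and Hessian of $\log\lambda$ at $\boldsymbol\phi_\alpha$ have the form

$$
\mathbf m=(0,m_\alpha,m_\alpha),\qquad
\Sigma=\begin{pmatrix}\sigma_\perp^2&0&0\\0&\sigma_\alpha^2&\rho_\alpha\sigma_\alpha^2\\0&\rho_\alpha\sigma_\alpha^2&\sigma_\alpha^2\end{pmatrix}.
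$$

Every nonzero $\mathbf p\in\Lambda_+$ has $\tau_1+\tau_2\ge2$. Hence (A.7) gives, uniformly in $\alpha\ge0$,

$$
(m_\alpha,\ \sigma_\perp^2,\ \sigma_\alpha^2,\ \rho_\alpha\sigma_\alpha^2)=\varepsilon e^{-2\alpha}\big[(8,2,14,2)+O(\varepsilon)\big]. \tag{A.8}
$$

Set $\mu_\alpha=1+m_\alpha$. From now on, $\beta$ is fixed and estimates are uniform for bounded $\alpha$.

Give each piece the *tilted weight* $W\lambda_\alpha^{-\ell}e^{\boldsymbol\phi_\alpha\cdot\mathbf p}$. A *chain* of type $\omega$ is a possibly empty sequence of the pieces counted by $K_\omega$. Let $g_\omega(\ell,\mathbf p)$ be the total tilted weight of chains with total length $\ell$ and total vector $\mathbf p$. We write $\mathcal N_\Sigma$ for the centered Gaussian density with covariance $\Sigma$.

**Lemma 3.** *Let $\mathbf p\in\Lambda$ and $\boldsymbol\eta=\mathbf p-\ell\mathbf m$. There are real constants $\kappa_\omega=1+O(\varepsilon)$ such that, uniformly in $\mathbf p$,*

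$$
|g_\omega(\ell,\mathbf p)|\le C(1+\ell)^{-3/2}e^{-|\boldsymbol\eta|/(2\sqrt{1+\ell})}, \tag{A.9}
$$

$$
g_\omega(\ell,\mathbf p)=4\kappa_\omega\,\mathcal N_{\ell\Sigma}(\boldsymbol\eta)+o(\ell^{-3/2}). \tag{A.10}
$$

*Proof.* The generating function of untilted chains is $(1-K_\omega)^{-1}$. Moving the contour to $|z|=2$, its coefficient of $z^\ell$ is

$$
\kappa_\omega(\boldsymbol\phi)\,\lambda(\boldsymbol\phi)^\ell+O(2^{-\ell}),\qquad
\kappa_\omega(\boldsymbol\phi)=\frac{\lambda}{\partial_zK_\omega(1/\lambda,\boldsymbol\phi)}=1+O(\varepsilon).
$$

The four vectors appearing in the leading term of (A.7) generate $\Lambda$. The sum of $1-\cos(\mathbf k\cdot\mathbf p)$ over them is therefore at least $c|\mathbf k|^2$ in the Brillouin zone of $\Lambda$. For the remainder in (A.7), use $1-\cos(\mathbf k\cdot\mathbf p)\le|\mathbf k|^2|\mathbf p|^2$. This gives, with absolute constants,

$$
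\log\big|\lambda(\boldsymbol\phi_\alpha+i\mathbf k)/\lambda_\alpha\big|\le-\varepsilon e^{-2\alpha}(c-C\varepsilon)|\mathbf k|^2.
$$

No positivity of the weights is needed for this bound.

For real $\boldsymbol\psi$ with $|\boldsymbol\psi|\le1/2$, Taylor's formula now gives

$$
\log\big|\lambda(\boldsymbol\phi_\alpha+\boldsymbol\psi+i\mathbf k)/\lambda_\alpha\big|\le\boldsymbol\psi\cdot\mathbf m-c|\mathbf k|^2+C|\boldsymbol\psi|^2.
$$

Fourier inversion, with $\boldsymbol\psi$ parallel to $\boldsymbol\eta$ and of length $1/(2\sqrt{1+\ell})$, yields (A.9).

For (A.10), take $\boldsymbol\psi=0$, rescale $\mathbf k$ by $\ell^{-1/2}$ and use dominated convergence. The factor 4 is the index of $\Lambda$ in $\mathbb Z^3$, and $\kappa_\omega=\kappa_\omega(\boldsymbol\phi_\alpha)$. ∎

### A.5. The joint weight of the two depths

The total tilted weight of the pairs with depths $N_1,N_2$ is

$$
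\tilde\Delta=\varepsilon^{-r}\lambda_\alpha^{-r-1}e^{-2\alpha(N_1+N_2-r)}\,\Delta(r;N_1,N_2).
$$

**Lemma 4.** *Let $\zeta_i=(2N_i-\mu_\alpha r)/\sqrt r$. There is $\Pi_\alpha=1+O(\varepsilon)>0$ such that, uniformly in $N_1,N_2$,*

$$
|r^{3/2}\tilde\Delta|\le Ce^{-c|\boldsymbol\zeta|},\qquad
r^{3/2}\tilde\Delta=\frac{4\Pi_\alpha}{\mu_\alpha^2}\,\mathcal N_\Sigma(0,\zeta_1,\zeta_2)+o(1). \tag{A.11}
$$

*Proof.* First consider pairs having cuts of all three types $++$, $-+$ and $--$. Such a pair consists of three chains and four *junctions*: the two end pieces and the two pieces where the type changes. Let $S$ be one plus the total excess of the junctions. By (A.6), their absolute tilted weights are summable even after multiplication by $e^S$.

Let chain $j$ have length $\ell_j$ and vector $\mathbf p_j=(y_j,\tau_{j1},\tau_{j2})$. The constraints (A.5) read

$$
\begin{gathered}
\ell_1+\ell_2+\ell_3\doteq r,\qquad y_1+y_2+y_3\doteq0,\\
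\ell_1+\tau_{11}\doteq N_1\doteq\ell_2+\tau_{21}+\ell_3+\tau_{31},\\
\ell_1+\tau_{12}+\ell_2+\tau_{22}\doteq N_2\doteq\ell_3+\tau_{32}.
\end{gathered} \tag{A.12}
$$

Here $\doteq$ means equality up to an integer of size $O(S)$ fixed by the junctions. The free variables are $\mathbf p_2$ and

$$
y_1=\sqrt r\,q_0,\qquad\ell_1=\tfrac r2+\sqrt r\,q_1,\qquad\ell_3=\tfrac r2-\sqrt r\,q_2.
$$

Then $\ell_2\doteq\sqrt r\,(q_2-q_1)$. With $\boldsymbol\eta_j=\mathbf p_j-\ell_j\mathbf m$, we have

$$
\begin{aligned}
\boldsymbol\eta_1&=\sqrt r\,\big(q_0,\ \tfrac12\zeta_1-\mu_\alpha q_1,\ \tfrac12\zeta_2-\mu_\alpha q_2\big)+O(S+|\boldsymbol\eta_2|),\\
\boldsymbol\eta_3&=\sqrt r\,\big(-q_0,\ \tfrac12\zeta_1+\mu_\alpha q_1,\ \tfrac12\zeta_2+\mu_\alpha q_2\big)+O(S+|\boldsymbol\eta_2|).
\end{aligned} \tag{A.13}
$$

*The bound.* Equation (A.13) implies $\sqrt r\,(|\mathbf q|+|\boldsymbol\zeta|)\le C(S+\sum_j|\boldsymbol\eta_j|)$. By (A.9), the product of the three chain weights is at most

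$$
Cr^{-3}\,e^{S-c(|\mathbf q|+|\boldsymbol\zeta|)}\,(1+\ell_2)^{-3/2}e^{-|\boldsymbol\eta_2|/(4\sqrt{1+\ell_2})} \tag{A.14}
$$

in absolute value. The factor $r^{-3}$ is immediate if $\ell_1,\ell_3\ge r/4$. Otherwise $|\mathbf q|\ge\sqrt r/4$, and part of the exponential supplies it.

Summing over $\mathbf p_2$ costs a constant, and summing over $(y_1,\ell_1,\ell_3)$ costs $O(r^{3/2})$. This proves the bound in (A.11) for these pairs, and likewise for those with the replicas exchanged.

By (A.4), every remaining pair omits at least one of the three stages. Up to replica exchange, it satisfies (A.12) with $\ell_j=0$ and $\mathbf p_j=0$ for each omitted stage, and (A.14) still applies. If $\ell_1=0$ or $\ell_3=0$, the contribution is smaller by a factor $e^{-c\sqrt r}$. If $\ell_2=0$, one summation is lost and it is smaller by a factor $O(r^{-1/2})$. These pairs obey the bound and do not affect the limit.

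*The limit.* By (A.14), we may restrict, at arbitrarily small cost, to bounded $S$, $\mathbf q$, $\boldsymbol\zeta$ and $|\boldsymbol\eta_2|/\sqrt{\ell_2}$, with $q_2-q_1$ bounded away from zero. All three lengths then diverge, so (A.10) applies. The errors in (A.13) are $O(r^{1/4})$ and are negligible.

We must also account for parity. The condition $\mathbf p_1\in\Lambda$ fixes the parity of $y_1$ and that of $\tau_{22}$. By (A.9) and (A.10), the sum of $g_{-+}$ over either parity class of $\mathbf p_2$ tends to $\kappa_{-+}/2$. The two restrictions thus give a factor $1/4$. The condition $\mathbf p_3\in\Lambda$ is then automatic, because the total vector $(0,2N_1-r,2N_2-r)$ lies in $\Lambda$.

Let $\Pi_\alpha$ be the product of $\kappa_{++}\kappa_{-+}\kappa_{--}$ and the four sums of tilted junction weights. Each factor is real and equals $1+O(\varepsilon)$, uniformly in $\alpha\ge0$. Up to $o(1)$, the contribution to $r^{3/2}\tilde\Delta$ is

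$$
\frac{16\,\Pi_\alpha}{4}\int_{q_1<q_2}d^3q\;
\mathcal N_{\Sigma/2}(\boldsymbol\eta_1/\sqrt r)\,\mathcal N_{\Sigma/2}(\boldsymbol\eta_3/\sqrt r),
$$

with the error terms dropped from (A.13).

The map $\mathbf q\to-\mathbf q$ exchanges the two Gaussian factors and the two half-spaces. The integral is therefore half of a full convolution, namely $\mathcal N_\Sigma(0,\zeta_1,\zeta_2)/(2\mu_\alpha^2)$. The route through $+-$ contributes the same amount, by replica exchange. ∎

### A.6. Back to the correlation function

Take $\alpha=0$ and insert (A.11) into (A.3). The $\zeta_i$ have spacing $2/\sqrt r$, and the exponential bound makes the Riemann sums converge uniformly in their upper limits. Hence

$$
C_4(r;t_1,t_2)=\frac{\Pi_0\lambda_0\,(\varepsilon\lambda_0)^r}{\mu_0^2\sqrt{2\pi\sigma_\perp^2r}}
\Big\{\mathrm{Prob}\big[\sigma_0Z_i\le\zeta(r,t_i),\ i=1,2\big]+o(1)\Big\}.
$$

Since $K_0(r/\xi)\sim\sqrt{\pi\xi/2r}\,e^{-r/\xi}$, this proves (i) and (ii), with $e^{-1/\xi}=\varepsilon\lambda_0$ and $(\mu,\sigma,\rho)=(\mu_0,\sigma_0,\rho_0)$. The expansions (7) follow from (A.7), (A.8) and the expansion of $a$.

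For (iii), note that $dm_\alpha/d\alpha=-\sigma_\alpha^2(1+\rho_\alpha)<0$ and that $m_\alpha\to0$ as $\alpha\to\infty$. Each $r/t\in(V,2)$ therefore determines a unique $\alpha>0$ with $\mu_\alpha=2t/r$.

Write $N_i=t-k_i$ in (A.3). Then

$$
C_4(r,t)=\lambda_\alpha\,(\varepsilon\lambda_\alpha e^{2\alpha m_\alpha})^r\sum_{k_1,k_2\ge0}e^{-2\alpha(k_1+k_2)}\,\tilde\Delta,\qquad\zeta_i=-2k_i/\sqrt r.
$$

Lemma 4 and dominated convergence give Eq. (6), with

$$
I=-\log(\varepsilon\lambda_\alpha)-2\alpha m_\alpha,\qquad
\mathcal B=\frac{4\,\Pi_\alpha\lambda_\alpha\,\mathcal N_\Sigma(\mathbf 0)}{\mu_\alpha^2\,(1-e^{-2\alpha})^2}. \tag{A.15}
$$

At $\alpha=0$ we have $I=1/\xi$, and $dI/d\alpha=-2\alpha\,dm_\alpha/d\alpha>0$ for $\alpha>0$. Thus $I>1/\xi$.

Finally, $2N_i-r=\sum\tau_i\ge0$, so no diagram contributes when $r>2t$. This completes the proof of Theorem 1. ∎
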